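\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main~Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\GCH}{{\rm GCH}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\Los}{\L o\'s}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\of}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\forces}{\Vdash}
\newcommand{\restrict}{\upharpoonright}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title[A short proof of Easton's theorem for Ramsey cardinals]{A short proof of Easton's theorem for Ramsey and strongly Ramsey cardinals}
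\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cody and Gitman proved that, under \GCH, an Easton function with a closure point at a Ramsey or strongly Ramsey cardinal $\kappa$ can be made the continuum function by a forcing that preserves cofinalities and the large cardinal property of $\kappa$. We give a short proof that handles both cardinals at once and lifts no embeddings. The two cases come from a single recursion, run for $\omega$ steps or for $\kappa$ steps.
\end{abstract}

\maketitle

\section{Introduction}

The axioms of \ZFC\ say little about the powers of regular cardinals. The continuum function is monotone, and K\"onig's inequality gives $\cf(2^\mu)>\mu$. Call a class function $F$ from the regular cardinals to the cardinals an \emph{Easton function} if it is nondecreasing and $\cf(F(\mu))>\mu$ for all $\mu$. Easton \cite{easton} proved that over a model of \GCH\ every such function can be made the continuum function on the regular cardinals, without changing cofinalities.

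Large cardinals reduce this freedom. An inaccessible $\kappa$ can survive only if it is a \emph{closure point} of $F$, meaning that $F(\mu)<\kappa$ for all regular $\mu<\kappa$. A measurable cardinal demands more, since it cannot be the first place where \GCH\ fails. Versions of Easton's theorem for suitably definable $F$ were obtained by Menas \cite{menas} for supercompact cardinals and by Friedman and Honzik \cite{fh} for strong cardinals. Cody and Gitman \cite{cg} showed that Ramsey cardinals, and the strongly Ramsey cardinals of \cite{gitman}, demand nothing beyond closure. The purpose of this article is to give a simpler proof of their theorem.

\begin{main}[\cite{cg}]
Suppose that \GCH\ holds, $F$ is an Easton function, and $\kappa$ is a closure point of $F$. If $\kappa$ is Ramsey \emph{(}strongly Ramsey\emph{)}, then in some cofinality preserving forcing extension $\kappa$ is still Ramsey \emph{(}strongly Ramsey\emph{)} and $2^\mu=F(\mu)$ for all regular $\mu$.
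\end{main}

\noindent The forcing depends only on $F$, so we also recover the global form of the result.

\begin{corollary}[\cite{cg}]\label{co:global}
Under \GCH, every Easton function $F$ is realized in a cofinality preserving extension that preserves all Ramsey and all strongly Ramsey closure points of $F$.
\end{corollary}

The proof in \cite{cg} lifts an embedding of a small model. It first arranges that the model satisfies \ZFC\ and is the union of a special elementary chain. It then builds generic filters over the target, by separate diagonalization arguments in the two cases, and checks that the target gains no subsets of $\kappa$. For Ramsey cardinals, two more forcing arguments show that the lifted ultrafilter is $\omega_1$-intersecting.

We use the same kind of iteration but need none of these steps. For each Mahlo closure point $\alpha<\kappa$ we build one condition $p_\alpha$. It copies part of the Cohen generic at $\alpha$ into the Cohen generic at $\kappa$, and this allows it to force the types of $\alpha$ in certain structures to have names contained in $V_\alpha$. The ground model ultrafilter makes these names cohere. Hence the types cohere at those $\alpha$ in a measure one set for which $p_\alpha$ is in the generic filter. One density argument supplies enough such $\alpha$, and coherent types witness the large cardinal property. Apart from textbook facts about forcing and ultrapowers, we quote only the Mitchell--Dodd characterization of Ramsey cardinals.

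Several ingredients come from earlier work. Copying a generic upward is Silver's master condition idea (see \cite{cummings}), and matching Cohen coordinates one block at a time is taken from \cite{cg}. The device of intersecting countably many ground model sets and then taking a lower bound of conditions is used in \cite{cg}; see also the indestructibility results of Gitman and Johnstone \cite{gj}. Villaveces \cite{villaveces} passes from a sequence of sets to a sequence of names in a forcing argument about ineffable cardinals. To our knowledge, the idea of preserving Ramsey cardinals through indiscernibles rather than embeddings goes back to Jensen \cite{jensen}. The criterion in Section~\ref{se:ramsey} combines the classical notion of an end-homogeneous set with a definable ultrapower, in the spirit of \cite{mitchell,dodd}.

\section{Ramsey and strongly Ramsey cardinals}\label{se:ramsey}

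A cardinal $\kappa$ is \emph{Ramsey} if $\kappa\to(\kappa)^{<\omega}_2$. Let $\ZFC^-$ be set theory without powerset, formulated with collection and the well-ordering principle. A \emph{weak $\kappa$-model} is a transitive $M\models\ZFC^-$ with $|M|=\kappa\in M$. It is a \emph{$\kappa$-model} if $M^{<\kappa}\of M$. An \emph{$M$-ultrafilter} is an ultrafilter $U$ on $P(\kappa)\cap M$ that contains the tails of $\kappa$ and is normal, hence $\kappa$-complete, for sequences in $M$. It is \emph{weakly amenable} if $\{\xi<\kappa\mid D_\xi\in U\}\in M$ whenever $\la D_\xi\mid\xi<\kappa\ra\in M$. It is \emph{$\omega_1$-intersecting} if any countably many of its members have a common point, which is automatic when $M$ is a $\kappa$-model.

For $\theta\in\{\omega,\kappa\}$, call $(M,U)$ a \emph{$\theta$-pair} if $M$ is a weak $\kappa$-model with $M^{<\theta}\of M$ and $U$ is a weakly amenable $\omega_1$-intersecting $M$-ultrafilter.

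\begin{theorem}[\cite{mitchell,dodd}; see also \cite{gitman}]\label{th:md}
$\kappa$ is Ramsey if and only if each subset of $\kappa$ belongs to the model of some $\omega$-pair.
\end{theorem}

\begin{definition}[\cite{gitman}]
$\kappa$ is \emph{strongly Ramsey} if each subset of $\kappa$ belongs to the model of some $\kappa$-pair.
\end{definition}

From now on, $\theta=\omega$ in the Ramsey case and $\theta=\kappa$ in the strongly Ramsey case. In both cases $\kappa$ is Ramsey, and therefore Mahlo. By coding, any given element of $H_{\kappa^+}$ can be put into the model of a $\theta$-pair. We need the following familiar properties of such pairs.

\begin{lemma}\label{le:pair}
Suppose $\kappa$ is Mahlo and $(M,U)$ is a $\theta$-pair with $V_\kappa\in M$.
\begin{enumerate}
\item $U$ contains the set of Mahlo cardinals below $\kappa$ and every club of $\kappa$ in $M$.
\item If $X\in U$ and $\la x_\alpha\mid\alpha\in X\ra\in M$ with $x_\alpha\of V_\alpha$, then there is $x\of V_\kappa$ in $M$ such that $\{\alpha\in X\mid x_\alpha=x\cap V_\alpha\}\in U$.
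\item If $\lambda\le\theta$ and $\lambda<\kappa$, then any $\lambda$ members of $U$ have unbounded intersection.
\end{enumerate}
\end{lemma}

\begin{proof}
The ultrapower $j:M\to N$ by $U$ is well-founded, and we take $N$ transitive. The identity represents $\kappa$, the map $j$ fixes $V_\kappa$ pointwise, and $V_\kappa^N=V_\kappa$. Since $\kappa$ is Mahlo in $N$ and lies in $j(C)$ for every club $C\in M$, (1) follows from \Los's theorem. For (2), the sequence represents the set $x=\{z\in V_\kappa\mid\{\alpha\mid z\in x_\alpha\}\in U\}$, which is in $M$ by weak amenability. Now apply \Los's theorem to the equation $x=j(x)\cap V_\kappa$. For (3), if $\theta=\omega$, use that $U$ is $\omega_1$-intersecting and contains the tails. If $\theta=\kappa$, the given sequence of sets is in $M$, so its intersection is in $U$.
\end{proof}

In the forcing extension we will find witnesses of a different kind. Let $\kappa$ be inaccessible. Given sets $T_k\of V_\kappa$ for $k<i$, where $0<i<\kappa$, let
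\[
\A_i=\big\la V_\kappa,\in,\{(k,x)\mid k<i,\ x\in T_k\}\big\ra .
\]
For $\alpha<\kappa$, the \emph{type} $\tp_i(\alpha)$ is the set of formulas $\varphi(v)$, with ordinals below $\alpha$ as parameters, such that $\A_i\models\varphi(\alpha)$. We code formulas so that $\tp_i(\alpha)\of V_\alpha$ for limit $\alpha$.

\begin{definition}\label{def:tower}
A \emph{$\theta$-tower over} $A\of V_\kappa$ consists of sets $T_i\of V_\kappa$ for $i<\theta$ and $Z_i\of\kappa$ for $0<i<\theta$, with $T_0=A$, such that:
\begin{enumerate}
\item for $0<i<\theta$, the types $\tp_i(\alpha)$ for $\alpha\in Z_i$ increase with $\alpha$ and have union $T_i$;
\item $\bigcap_{0<i<\lambda}Z_i$ is unbounded in $\kappa$ whenever $\lambda\le\theta$ and $\lambda<\kappa$.
\end{enumerate}
\end{definition}

A type contains exactly one of $\varphi$ and $\neg\varphi$ for each formula $\varphi$ with the allowed parameters. So (1) implies that for $\alpha\in Z_i$ and $\varphi(v)$ with parameters below $\alpha$,
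\begin{equation}\label{eq:type}
\A_i\models\varphi(\alpha)\iff\varphi\in T_i.
\end{equation}

\begin{lemma}\label{le:criterion}
Suppose $\kappa$ is inaccessible and there is a $\theta$-tower over every subset of $V_\kappa$. Then $\kappa$ is Ramsey if $\theta=\omega$, and strongly Ramsey if $\theta=\kappa$.
\end{lemma}

\begin{proof}
Given $B\of\kappa$, fix a bijection $\pi:\kappa\to V_\kappa$ and a tower over $(\{0\}\times B)\cup(\{1\}\times\pi)$. Call a subset of $V_\kappa$ \emph{definable} if it is definable with parameters in some $\A_i$. Because of $\pi$, ordinal parameters suffice. What is definable in $\A_i$ stays so in the later structures, and $T_i$ is definable in $\A_{i+1}$. Let $W$ be the $\kappa$-complete filter generated by the $Z_i$ and the tails of $\kappa$. It is proper by Definition~\ref{def:tower}(2). By \eqref{eq:type}, the subset of $\kappa$ defined by $\varphi$ in $\A_i$ belongs to $W$ if $\varphi\in T_i$, and its complement belongs to $W$ otherwise.

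Let $N$ be the ultrapower of $\la V_\kappa,\in\ra$ modulo $W$ formed from the definable functions $\kappa\to V_\kappa$. \Los's theorem holds, since $\pi$ provides Skolem functions, so $N\models\ZFC$. As $W$ is countably complete, we may take $N$ transitive. We show that $(N,W\cap N)$ is a $\theta$-pair with $B\in N$.

Suppose $\la a_\alpha\mid\alpha<\kappa\ra$ is definable in $\A_i$ and $a_\alpha\of\alpha$. The set
\[
a=\{\eta<\kappa\mid\text{``}\eta\in a_v\text{''}\in T_i\}
\]
is definable, and \eqref{eq:type} gives $a_\alpha=a\cap\alpha$ on a tail of $Z_i$. Applied to singletons, this shows that every definable regressive function is constant modulo $W$. Thus each $\xi<\kappa$ is represented by its constant function, $\kappa$ is represented by the identity, and $\la a_\alpha\mid\alpha<\kappa\ra$ represents $a$. Every subset of $\kappa$ in $N$ is represented by such a sequence, and a definable $a\of\kappa$ is represented by $\alpha\mapsto a\cap\alpha$. So the subsets of $\kappa$ in $N$ are exactly the definable ones. By G\"odel pairing, the same holds for subsets of $\kappa\times\kappa$.

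It follows that $N$ is a weak $\kappa$-model containing $B$ and that $W\cap N$ is an $\omega_1$-intersecting $N$-ultrafilter. If $\la D_\xi\mid\xi<\kappa\ra\in N$ is a sequence of subsets of $\kappa$, then the relation $v\in D_\xi$ is definable in some $\A_i$. Hence $\{\xi\mid D_\xi\in W\}=\{\xi\mid\text{``}v\in D_\xi\text{''}\in T_i\}$ is definable and lies in $N$. This is weak amenability.

Finally, let $\theta=\kappa$, and let $f_\eta$ for $\eta<\lambda<\kappa$ be definable functions. They are all definable in one $\A_i$, and a sequence of definitions for them is an element of $V_\kappa$. Since $T_i$ includes the theory of $\A_i$ with ordinal parameters, the function $\alpha\mapsto\la f_\eta(\alpha)\mid\eta<\lambda\ra$ is definable in $\A_{i+1}$. It represents $\la[f_\eta]\mid\eta<\lambda\ra$, so $N^{<\kappa}\of N$.
\end{proof}

\section{Forcing preliminaries}\label{se:forcing}

Assume \GCH\ and fix an Easton function $F$. For regular $\mu$, we write $\Add(\mu,X)$ for the poset of partial functions from $X$ to $2$ of size less than $\mu$. By a closure point of $F$ we mean a limit cardinal $\delta\ge\omega$ with $F(\mu)<\delta$ for all regular $\mu<\delta$, and $\delta^*$ denotes the next closure point.

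Let $\p$ be the Easton support iteration through the ordinals that is trivial except at closure points $\delta$, where it forces with the Easton support product
\[
\prod\{\Add(\mu,F(\mu))\mid\delta\le\mu<\delta^*,\ \mu\text{ regular}\}
\]
as computed in $V^{\p_\delta}$. Iterations of this form are used in \cite{menas,fh,cg}. We regard a condition as a function on its support, and we use names of least rank. The following facts are standard (see \cite{cummings}). The iteration preserves \ZFC. If $\alpha$ is a Mahlo closure point, then $\p_\alpha\of V_\alpha$ has the $\alpha$-cc, and each set of rank less than $\alpha$ in $V^{\p_\alpha}$ has a name in $V_\alpha$.

Let $\mu$ be regular, with $\delta\le\mu<\delta^*$. Write $\B_\mu$ for the part of $\p$ up to and including $\Add(\mu,F(\mu))$, that is, $\p_\delta$ followed by the product over $[\delta,\mu]$. Suppose $\q=\p_\gamma*\dot{\mathbb C}$, where $\gamma>\delta$ and $\dot{\mathbb C}$ is forced to be ${\le}\mu$-closed (possibly trivial). We treat $\dot{\mathbb C}$ as one more coordinate of the iteration. The \emph{head} of a condition in $\q$ is its restriction to $\B_\mu$, and a condition is \emph{$\mu$-pure} if its head is trivial. For $b\in\B_\mu$ and $\mu$-pure $q$, let $b\wedge q$ be the result of giving $q$ the head $b$. It is the greatest lower bound of $b$ and $q$, and every condition has this form. The next lemma is the usual argument for Easton's lemma.

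\begin{lemma}\label{le:pure}
In this situation:
\begin{enumerate}
\item Every descending sequence of $\mu$-pure conditions of length less than $\mu^+$ has a $\mu$-pure lower bound.
\item Suppose $\B_\mu$ has the $\mu^+$-cc, $p$ is $\mu$-pure, and $D_\xi\of\q$ is dense open for each $\xi<\mu$. Then there are a $\mu$-pure $q\le p$ and maximal antichains $I_\xi$ of $\B_\mu$ such that $b\wedge q\in D_\xi$ for all $b\in I_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The product over $(\mu,\delta^*)$ and the later iterands are ${\le}\mu$-closed in the models where they are computed. So we can choose names for lower bounds one coordinate at a time. The union of at most $\mu$ supports is bounded in every inaccessible above $\mu$, so the result is a condition.

(2) By (1), it is enough to treat one dense open set $D$. We build an antichain $\{b_\eta\}$ of $\B_\mu$ and a descending sequence of pure conditions $q_\eta\le p$ with $b_\eta\wedge q_\eta\in D$. At step $\eta$, let $q$ be a pure lower bound of $p$ and the earlier $q_\zeta$. If the antichain is maximal, stop and take $q$. Otherwise choose $b$ incompatible with its members, and $w\le b\wedge q$ in $D$. Let $b_\eta$ be the head of $w$. Define the pure condition $q_\eta$ by mixing: outside the head, $q_\eta(\beta)$ is forced to equal $w(\beta)$ if $w\restrict\beta$ is in the generic filter, and $q(\beta)$ otherwise. Then $q_\eta\le q$, and induction on $\beta$ shows that $b_\eta\wedge q_\eta\le w$. By the chain condition, the construction stops before step $\mu^+$.
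\end{proof}

That $\p$ realizes $F$ is also standard, but we include the argument.

\begin{lemma}\label{le:continuum}
$\p$ preserves cofinalities. For every regular $\mu$:
\begin{enumerate}
\item $\B_\mu$ has the $\mu^+$-cc and, up to equivalence of conditions, size $F(\mu)$;
\item every $\mu$-sequence of ordinals in $V^\p$ lies in $V^{\B_\mu}$;
\item $\p$ forces $2^\mu=F(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{le:pure}(2), applied to the $\p_\gamma$, (1) implies (2). We prove (1) by induction. Let $\delta\le\mu<\delta^*$. A condition in $\p_\delta$ is determined by its restrictions to the $\B_\nu$ for $\nu<\delta$, and these posets have size less than $\delta$. So $|\p_\delta|\le\delta$ for regular $\delta$, and $|\p_\delta|\le\delta^+$ for singular $\delta$. In both cases $|\p_\delta|\le\mu$.

We claim that $\mu$ is regular and $\mu^{<\mu}=\mu$ in $V^{\p_\delta}$. If $|\p_\delta|<\mu$, this follows from \GCH\ by counting names. Otherwise $\mu=\delta$, or $\delta$ is singular and $\mu=\delta^+$. By induction, each new sequence of ordinals of length less than $\delta$ is added by a forcing of size less than $\delta$. Hence $\mu$ stays regular, $\delta$ stays a strong limit, and in the singular case $2^\delta=\delta^{\cf(\delta)}=\mu$. This proves the claim. Conditions in the product over $[\delta,\mu]$ have size less than $\mu$, so the $\Delta$-system lemma gives this product the $\mu^+$-cc in $V^{\p_\delta}$. Therefore $\B_\mu$ has the $\mu^+$-cc, and it has size $F(\mu)^\mu=F(\mu)$.

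By (1) and (2), no regular cardinal above $\mu$ acquires cofinality $\mu$, so cofinalities are preserved. Counting $\B_\mu$-names gives $2^\mu\le F(\mu)$, and the factor $\Add(\mu,F(\mu))$ gives equality.
\end{proof}

\section{Proof of Main Theorem}\label{se:proof}

Let $\kappa$ be a Ramsey or strongly Ramsey closure point of $F$, with $\theta=\omega$ or $\theta=\kappa$ accordingly. Let $S$ be the set of Mahlo closure points below $\kappa$. For $\alpha\in S\cup\{\kappa\}$ we have $\B_\alpha=\p_\alpha*\Add(\alpha,F(\alpha))$, and we write $g_\alpha:F(\alpha)\to2$ for the generic function added by the second factor.

Only $\kappa$ many coordinates of $g_\kappa$ will matter at a time, and we arrange them in $\theta$ columns. For $0<i\le\theta$, let
\[
\q_i=\p_\kappa*\Add(\kappa,i\times\kappa),\qquad\q=\q_\theta .
\]
For the last coordinate we use all the names in $V_\kappa$, so that $\q\of V_\kappa$. The $\q_i$ form an increasing chain of complete suborders of $\q$. Let $\dot G$ name the generic filter on $\q$, and let $\dot K$ name the generic function $\theta\times\kappa\to2$. Lemma~\ref{le:pure} applies to each $\q_i$ with $\mu=\alpha\in S$.

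\begin{definition}
Let $\alpha\in S$ and $0<i\le\min(\alpha,\theta)$. An \emph{$\alpha$-link of width $i$} is a pair $(p,e)$ such that $p\in\q_i$ is $\alpha$-pure, $e:i\times\alpha\to F(\alpha)$ is injective, and
\[
p\forces\dot K\restrict(i\times\alpha)=\dot g_\alpha\circ e .
\]
A link $(p',e')$ \emph{extends} $(p,e)$ if $p'\le p$ and $e'\supseteq e$.
\end{definition}

Links of width $1$ exist: take any injection $e$, and let the only nontrivial coordinate of $p$ be the last one, a name for $\dot g_\alpha\circ e$. By Lemma~\ref{le:pure}(1), a chain of $\alpha$-links whose widths increase to a limit $\lambda\le\min(\alpha,\theta)$ has a common extension of width $\lambda$.

A link translates conditions. Suppose $(p,e)$ is an $\alpha$-link of width $i$, and $b=(r,\dot c)\in\B_\alpha$ is such that the domain of $\dot c$ is forced to lie in the range of $e$. Then $\dot c\circ e$ is forced to be a partial function from $i\times\alpha$ to $2$ of size less than $\alpha$, so it has a name in $V_\alpha$. We obtain a condition $b^e=(r,\dot c\circ e)\in\q_i\cap V_\alpha$. Since $c\of g_\alpha$ is equivalent to $c\circ e\of g_\alpha\circ e$,
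\begin{equation}\label{eq:translate}
p\forces\ b\in\dot G\leftrightarrow b^e\in\dot G .
\end{equation}
The next two lemmas use this translation in opposite directions.

\begin{lemma}\label{le:compatible}
If $(p,e)$ is an $\alpha$-link of width $\min(\alpha,\theta)$, then $p$ is compatible with every $w\in\q\cap V_\alpha$.
\end{lemma}

\begin{proof}
Write $w=(r,\dot k)$. Then $r\in\p_\alpha$, and $\dot k$ is a $\p_\alpha$-name for a function of size less than $\alpha$ whose domain is contained in that of $e$. So $b=(r,\dot k\circ e^{-1})$ is in $\B_\alpha$, and $b^e$ is equivalent to $w$. By \eqref{eq:translate}, the condition $b\wedge p$ forces $w\in\dot G$.
\end{proof}

\begin{lemma}\label{le:step}
Suppose $(p,e)$ is an $\alpha$-link of width $i<\min(\alpha,\theta)$ and $\dot t$ is a $\q_i$-name for a subset of the ground model $V_\alpha$. Then there are an $\alpha$-link $(p',e')$ of width $i+1$ extending $(p,e)$ and a $\q_{i+1}$-name $\tau\of V_\alpha$ such that $p'\forces\dot t=\tau$.
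\end{lemma}

\begin{proof}
Apply Lemma~\ref{le:pure}(2) in $\q_i$. This gives an $\alpha$-pure $q\le p$ in $\q_i$ and, for each $x\in V_\alpha$, a maximal antichain $I_x$ of $\B_\alpha$ such that $b\wedge q$ decides $\check x\in\dot t$ for all $b\in I_x$. These antichains have at most $\alpha$ members altogether, and $|\p_\alpha|=\alpha$. So there is $s\of F(\alpha)$ of size $\alpha$ which is forced to contain the domain of $\dot c$ for each such member $(r,\dot c)$.

Since $F(\alpha)>\alpha$, we can extend $e$ to an injection $e':(i+1)\times\alpha\to F(\alpha)$ whose range contains $s$. The last coordinate of $q$ says nothing about column $i$. So we may enlarge it by the function $(i,\xi)\mapsto\dot g_\alpha(e'(i,\xi))$ for $\xi<\alpha$, obtaining $p'\le q$ such that $(p',e')$ is a link of width $i+1$. Let
\[
\tau=\{(\check x,b^{e'})\mid x\in V_\alpha,\ b\in I_x,\ b\wedge q\forces\check x\in\dot t\,\}\of V_\alpha .
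\]
Suppose $G$ is generic with $p'\in G$, and let $x\in V_\alpha$. Exactly one $b\in I_x$ is in $G$, and then $b\wedge q\in G$. By \eqref{eq:translate}, this $b$ is also the unique member of $I_x$ with $b^{e'}\in G$. Hence $x\in\tau_G$ if and only if $x\in\dot t_G$.
\end{proof}

\begin{theorem}\label{th:tower}
Let $G\of\q$ be $V$-generic, and suppose $A\of V_\kappa^{V[G]}$ has a $\q_1$-name. Then $V[G]$ contains a $\theta$-tower over $A$.
\end{theorem}

\begin{proof}
The elements of $V_\kappa^{V[G]}$ are the values of the $\p_\kappa$-names in $V_\kappa$, so $A$ has a $\q_1$-name $\tau^0\of V_\kappa$. In $V$, fix a $\theta$-pair $(M,U)$ such that $M$ contains $V_\kappa$, $F\restrict\kappa$, $\p_\kappa$, $\q$ and $\tau^0$. By Lemma~\ref{le:pair}(1), $S\in U$.

Working in $V$, we define the following objects by recursion on $i<\theta$:
\begin{itemize}
\item a $\q_{i+1}$-name $\tau^i\of V_\kappa$ in $M$, which will name $T_i$;
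\item a sequence $\la\ell^i_\alpha\mid\alpha\in S,\ \alpha>i\ra$ in $M$, where $\ell^i_\alpha$ is an $\alpha$-link of width $i+1$ extending $\ell^k_\alpha$ for all $k<i$;
\item if $i>0$, a set $X_i\in U$.
\end{itemize}
We already have $\tau^0$, and for $\ell^0_\alpha$ we choose, in $M$, any links of width $1$.

Let $i>0$. The construction so far is an element of $M$, because $M^{<\theta}\of M$. From $\la\tau^k\mid k<i\ra$, the model $M$ can form a $\q_i$-name for the structure $\A_i$ of the extension, and a sequence of $\q_i$-names $\dot t^i_\alpha$ for the types $\tp_i(\alpha)$. Let $\alpha\in S$ be above $i$. The links $\ell^k_\alpha$ for $k<i$ have a common extension of width $i$. By Lemma~\ref{le:step}, they therefore have a common extension $\ell^i_\alpha$ of width $i+1$ whose condition forces
\begin{equation}\label{eq:names}
\dot t^i_\alpha=\tau^i_\alpha\quad\text{for some $\q_{i+1}$-name }\tau^i_\alpha\of V_\alpha .
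\end{equation}
Both $\ell^i_\alpha$ and $\tau^i_\alpha$ are elements of $V_\kappa$. The forced statements involved, including satisfaction in $\A_i$, are absolute for transitive models of $\ZFC^-$, so $M$ and $V$ agree on which conditions force them. Thus we can choose the pairs $(\ell^i_\alpha,\tau^i_\alpha)$ for all $\alpha$ inside $M$, using a well-ordering of $V_\kappa$. By Lemma~\ref{le:pair}(2), there are $\tau^i\of V_\kappa$ in $M$ and $X_i\of S\setminus(i+1)$ in $U$ with
\begin{equation}\label{eq:cohere}
\tau^i_\alpha=\tau^i\cap V_\alpha\quad\text{for all }\alpha\in X_i .
\end{equation}
Being the union of these $\tau^i_\alpha$, the set $\tau^i$ is a $\q_{i+1}$-name. This completes the recursion.

For each $\alpha\in S$, choose in $V$ an $\alpha$-link $(p_\alpha,e_\alpha)$ of width $\min(\alpha,\theta)$ extending $\ell^i_\alpha$ for all $i<\min(\alpha,\theta)$. In $V[G]$, let
\[
T_i=(\tau^i)_G,\qquad Z_i=\{\alpha\in X_i\mid p_\alpha\in G\}.
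\]
We check the two clauses of Definition~\ref{def:tower}.

For (2), suppose $\lambda\le\theta$ and $\lambda<\kappa$. The set $X=S\cap\bigcap_{0<i<\lambda}X_i$ is in $V$, and it is unbounded by Lemma~\ref{le:pair}(3). Given $w\in\q$ and $\beta<\kappa$, pick $\alpha\in X$ above $\beta$ with $w\in V_\alpha$. By Lemma~\ref{le:compatible}, $w$ is compatible with $p_\alpha$. So, by density, $p_\alpha\in G$ for unboundedly many $\alpha\in X$, and these $\alpha$ lie in $\bigcap_{0<i<\lambda}Z_i$.

For (1), if $\alpha\in Z_i$, then \eqref{eq:names} and \eqref{eq:cohere} give $\tp_i(\alpha)=(\tau^i\cap V_\alpha)_G$. These sets increase with $\alpha$. Since $Z_i$ is unbounded, their union is $(\tau^i)_G=T_i$.
\end{proof}

\begin{proof}[Proof of the Main Theorem and Corollary~\ref{co:global}]
Let $H\of\p$ be $V$-generic, and let $H_\kappa$ be its restriction to $\p_\kappa$. By Lemma~\ref{le:continuum}, $V[H]$ has the same cofinalities as $V$ and realizes $F$. In particular, $\kappa$ remains inaccessible. The same lemma shows that $V[H]$ and $V[H_\kappa]$ have the same $V_\kappa$, and that any subset $A$ of it in $V[H]$ lies in $V[H_\kappa][g_\kappa]$. By the $\kappa^+$-cc, $A\in V[H_\kappa][g_\kappa\restrict s]$ for some $s\of F(\kappa)$ of size $\kappa$ in $V$.

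Choose in $V$ an injection $e:\theta\times\kappa\to F(\kappa)$ mapping $\{0\}\times\kappa$ onto $s$. Then $H_\kappa$ and $K=g_\kappa\circ e$ determine a $V$-generic filter $G\of\q$, for which $A$ has a $\q_1$-name. By Theorem~\ref{th:tower}, there is a $\theta$-tower over $A$ in $V[G]$. It is still a tower in $V[H]$, since Definition~\ref{def:tower} is absolute between models with the same $V_\kappa$. As $A$ was arbitrary, Lemma~\ref{le:criterion} shows that $\kappa$ is Ramsey, respectively strongly Ramsey, in $V[H]$. The definition of $\p$ does not mention $\kappa$, so the corollary follows as well.
\end{proof}

\end{document}
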